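\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\GG}{\mathscr G}
\newcommand{\EE}{\mathcal E}
\newcommand{\rb}{\bar\rho}
\newcommand{\Rn}{\mathsf R_n}

\title{Sharp speeds of space-time large deviations at phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spatial birth-and-death processes, Widom--Rowlinson model, phase coexistence, space-time large deviations, occupation times}
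\subjclass[2020]{Primary 82C21, 60F10; Secondary 82C24, 60K35, 60G55}

\begin{document}

\begin{abstract}
The space-time empirical process of the birth-and-death dynamics with area interaction obeys a large deviation principle at speed $n^{d+1}$, whose rate function cannot tell coexisting phases apart. We find the speed that does. At low temperature and in every dimension $d\ge2$, the process started in the vapour looks like the liquid in a window of side and duration $n$ with probability $\exp(-\Theta(n^{d-1/2}))$. For the dynamics in a box of side $n$, observed for an arbitrary time $T$, a time-averaged density inside the coexistence interval has a cost of exact order $n^d/\sqrt T+n^{d-3}T$. For the infinite planar system the order is $n^2/\sqrt T+\sqrt T$. The proofs rest on two constructions: Gibbs measures that travel at constant speed, used as barriers, and a multiscale version of the liquid volume that ignores bulk fluctuations.
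\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Glauber dynamics of the Widom--Rowlinson fluid. It is the Markov process on point configurations in $\R^d$, $d\ge2$, with generator
\begin{equation}\label{eq:gen}
(\LL f)(\eta)=\int_{\R^d}\dd x\,b(x,\eta)\big(f(\eta+\delta_x)-f(\eta)\big)+\sum_{x\in\eta}\big(f(\eta-\delta_x)-f(\eta)\big),
\end{equation}
where $b$ is the Papangelou intensity of the area interaction. At low temperature a vapour and a liquid coexist \cite{Rue,CCK}. We ask how unlikely it is that the process, started in the vapour, shows the liquid in a given space-time window.

Space-time large deviations for interacting particle systems on the lattice were established by Dai Pra \cite{DP}. Jahnel, K\"oppl, Steenbeck and Zass \cite{JKSZ}, whose work is our starting point, obtained them for \eqref{eq:gen} at every temperature. For windows of side and duration $n$, their principle has speed $n^{d+1}$, and the rate function of the time marginal is zero on all translation-invariant Gibbs measures. At coexistence, it therefore says only that the wrong phase costs $o(n^{d+1})$. The corresponding question in equilibrium is answered by the theory of surface-order large deviations, see \cite{Pis,BIV}.

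The dynamical answer should depend on how fast interfaces move. For the stochastic Allen--Cahn equation in the small-noise limit, Kohn, Otto, Reznikoff and Vanden-Eijnden \cite{KORV} describe the cost of switching phase as a competition between nucleating interfaces and moving them; see \cite{KRT,MR} for the sharp-interface limit of the action. For particle systems, this picture has been studied in Kac and fast-stirring limits \cite{BDT,BBP} and for a contour dynamics related to the zero-temperature Ising model \cite{Dag}.

Much less is known when the range and the temperature are fixed. For the Ising model in a pure phase, Bodineau and Martinelli \cite{BM} constructed a droplet test function whose normalised Dirichlet form is at most $n^{d-3}$ times a power of $\log n$. This gives one-sided bounds, up to logarithms, towards the predictions of Lifshitz \cite{Lif} and of Huse and Fisher \cite{HF}. In the other direction, Ganguly and Gheissari \cite{GG} recently proved that the planar model with plus boundary condition mixes in polynomial time, with an unspecified exponent.\medskip

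\textbf{Main contributions.}
We determine the order of the dynamical cost at a fixed low temperature, in every dimension and without logarithmic losses. In the setting of \cite{JKSZ}, the liquid costs $n^{d-1/2}$, see Theorem~\ref{thm:emp}. This lies strictly between the surface and the volume of the spatial window. For the dynamics in a box of side $n$ observed during a time $T$, the cost is of order
\begin{equation}\label{eq:speed}
\frac{n^d}{\sqrt T}+n^{d-3}T,
\end{equation}
see Theorem~\ref{thm:main}. The same theorem treats the infinite system for $T\le n^2$, and for all $T$ in the plane. In particular, planar occupation times have large deviations of speed $\sqrt T$ instead of the Donsker--Varadhan speed $T$. One ingredient, a pointwise lower bound on the transition density, holds at every temperature, see Theorem~\ref{thm:heat}.

Heuristically, \eqref{eq:speed} arises as follows. Creating interfaces at mutual distance $L$ costs $n^d/L$. Driving them at speed $L/T$ costs $(L/T)^2$ per unit area and time, so $n^dL/T$ in total. The best choice is $L=\sqrt T$. Afterwards a droplet of area $n^{d-1}$ must be held against its curvature $1/n$, which costs $n^{d-3}$ per unit time.\medskip

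\textbf{Organisation of the manuscript.}
The results are stated in Section~\ref{sec:setting} and discussed in Section~\ref{sec:outlook}. Section~\ref{sec:strategy} reduces the first two theorems to four propositions. Section~\ref{sec:static} provides the equilibrium estimates. Section~\ref{sec:travel} introduces travelling Gibbs measures and proves Theorem~\ref{thm:heat}. The four propositions are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\section{Setting and main results}\label{sec:setting}

\subsection{The dynamics and its phases}
Fix $d\ge2$, an inverse temperature $\beta>0$ and a range $R>0$. For a locally finite configuration $\eta$, let $\eta_A$ be its restriction to $A$, $\eta(A)$ its number of points in $A$, $|\eta|$ its total number of points, and $\vartheta_x\eta$ its translate by $-x$. Put
\[
B(\eta)=\bigcup_{x\in\eta}B_{R/2}(x),\qquad \HH(\eta)=|B(\eta)|,\qquad b(x,\eta)=\exp\big(-\beta|B_{R/2}(x)\setminus B(\eta)|\big),
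\]
where balls are closed. The rate $b$ increases in $\eta$ and is Lipschitz in $x$. There are constants $b_0>0$ and $\kappa<\infty$ with
\begin{equation}\label{eq:b}
b_0\le b\le1,\qquad |\partial_1b|\le\kappa b\quad\text{almost everywhere},
\end{equation}
where $\partial_1$ is the derivative in the first coordinate of $x$.

We write $Q_\xi$ for the law of the process $(X_t)_{t\ge0}$ with generator \eqref{eq:gen} started from a configuration or a law $\xi$, see \cite{GK06}. Let $Q^\Lambda_\xi$ be the law of the process in $\Lambda$ with no particles outside $\Lambda$. Put $\Lambda_n=[-n/2,n/2)^d$ and $Q^n=Q^{\Lambda_n}$. Expectations are denoted by square brackets.

Let $\lambda=\sum_{j\ge0}\dd x_1\cdots\dd x_j/j!$ be the Lebesgue--Poisson measure on finite configurations. For a bounded, compactly supported activity $a\ge0$, set
\[
\nu_a(\dd\eta)=\frac1{Z(a)}\prod_{x\in\eta}a(x)\,\e^{-\beta\HH(\eta)}\lambda(\dd\eta),
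\]
with $Z(a)$ the normalisation. The measure $\nu_\Lambda:=\nu_{\1_\Lambda}$ is reversible for $Q^\Lambda$.

The set $\GG$ of translation-invariant Gibbs measures has a smallest element $\nu^-$, the vapour, and a largest element $\nu^+$, the liquid. Their intensities are $\rho^-\le\rho^+\le1$. By the \emph{low-temperature regime} we mean
\[
\beta=1,\qquad R\ge R_0,
\]
for a sufficiently large $R_0=R_0(d)$. After rescaling space, this is the model of fixed range whose activity and inverse temperature are equal and large. In this regime $\rho^-<\rho^+$, see \cite{Rue,CCK,DH}.

Constants $c,C\in(0,\infty)$ may change from line to line and depend on $d,\beta,R$ and on fixed densities, but never on $n$ or $T$. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{The empirical process}
Let $\eta^{(n)}$ be the periodic continuation of $\eta_{\Lambda_n}$. The time marginal of the space-time empirical process is
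\[
\Rn=\frac1{n^{d+1}}\int_0^n\dd t\int_{\Lambda_n}\dd x\,\delta_{\vartheta_xX_t^{(n)}}.
\]
It takes values in the space of translation-invariant point processes, equipped with the weak topology. Let $\Omega^*$ be the set of configurations with $\xi(\Lambda_n)=o(n^{d+1})$. By \cite[Theorem~2.3]{JKSZ}, for $\xi\in\Omega^*$ the sequence $\Rn$ satisfies under $Q_\xi$ a large deviation principle with speed $n^{d+1}$ and a good rate function whose zero set is $\GG$.

\begin{theorem}[The speed that separates the phases]\label{thm:emp}\leavevmode
\begin{enumerate}[(i)]
\item For all $\beta,R>0$, every $\xi\in\Omega^*$ and every open set $G$ containing $\nu^+$,
\[
\liminf_{n\to\infty}\frac1{n^{d-1/2}}\log Q_\xi(\Rn\in G)>-\infty.
\]
\item In the low-temperature regime, the following holds for $\xi=\emptyset$ and for $\nu^-$-almost every $\xi$. For every closed set $F$ not containing $\nu^-$,
\[
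\limsup_{n\to\infty}\frac1{n^{d-1/2}}\log Q_\xi(\Rn\in F)<0.
\]
\end{enumerate}
\end{theorem}

In the situation of (ii), every sufficiently small neighbourhood of the liquid thus has probability $\exp(-\Theta(n^{d-1/2}))$.

\subsection{Windows of arbitrary duration}
For general windows we observe the time-averaged density
\[
\rb_{n,T}=\frac1{n^dT}\int_0^T\dd t\,X_t(\Lambda_n).
\]

\begin{theorem}[Sharp speeds]\label{thm:main}
Consider the low-temperature regime and let $\rho\in(\rho^-,\rho^+)$. There is $n_0$ such that, uniformly in $n,T\ge n_0$,
\begin{align}
-\log Q^n_\emptyset(\rb_{n,T}\ge\rho)&\asymp\frac{n^d}{\sqrt T}+n^{d-3}T,\label{eq:box}\\
-\log Q_\emptyset(\rb_{n,T}\ge\rho)&\asymp\frac{n^d}{\sqrt T}&&\text{if }T\le n^2,\label{eq:inf}\\
-\log Q_\emptyset(\rb_{n,T}\ge\rho)&\asymp\frac{n^2}{\sqrt T}+\sqrt T&&\text{if }d=2.\label{eq:plane}
\end{align}
\end{theorem}

\subsection{The transition density}
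The last result says that equilibrium can be reached from the empty configuration at a cost $t^{-1/2}$ per unit volume. It assumes nothing about the phase diagram, so it also covers critical and metastable parameters.

\begin{theorem}[Lower bound at all temperatures]\label{thm:heat}
For all $\beta,R>0$ there is $C$ such that, for all $n,t\ge1$,
\[
Q^n_\emptyset(X_{2t}\in\dd\eta)\ge(1-\e^{-t})^{|\eta|}\exp\Big(-C\frac{n^d}{\sqrt t}-Cn^{d-1}\Big)\,\nu_{\Lambda_n}(\dd\eta).
\]
\end{theorem}

\section{Outlook and comments}\label{sec:outlook}

\subsection{Assumptions on the interaction}
Except in \eqref{eq:plane}, low temperature is used only through the coarse-grained Peierls bound of Lemma~\ref{lem:peierls}. Theorem~\ref{thm:emp}(ii), \eqref{eq:box} and \eqref{eq:inf} hold at every coexistence point where this equilibrium estimate is valid. Section~\ref{sec:travel} uses attractiveness and invariance under all real translations, so it does not apply to lattice systems.

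\subsection{Stationary initial condition}
Theorem~\ref{thm:emp}(ii) cannot be averaged over $\xi$. Indeed, Lemma~\ref{lem:field} with Jensen's inequality, and \eqref{eq:hold} with monotonicity, give $-\log Q_{\nu^-}(\rb_{n,n}\ge\rho)\asymp n^{d-1}$. The stationary process can start with the droplet in place, whereas the process from a typical fixed configuration has to build it.

\subsection{Open questions}
Our upper and lower constants differ, so we obtain speeds but no rate functions. For the infinite system with $d\ge3$ and $T\gg n^2$, \eqref{eq:box} shows that the cost is at most $Cn^{d-3}T$. We expect this to be sharp, but do not prove it.

\section{Proof strategy}\label{sec:strategy}

The heuristics behind \eqref{eq:speed} assume that interfaces have a mobility that is neither zero nor infinite. Two constructions replace this assumption.
\begin{enumerate}[(1)]
\item A Gibbs measure translated at speed $v$ solves exactly a birth-and-death evolution whose birth rate is perturbed by $O(v)$. A change of activity of size $O(v)$ absorbs the perturbation and produces a barrier for the true dynamics (Lemma~\ref{lem:travel}).
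\item There is a function $\Phi$, close to the liquid volume, whose squared gradient has bounded exponential moments in the vapour, however large the window (Lemma~\ref{lem:Phi}).
\end{enumerate}
The first shows that the liquid can be created at cost $n^d/\sqrt T$ and cannot be held for less than $n^{d-3}T$. The second gives the two converse statements.

\subsection{The lower bound}
For $k\in\N$ and $x\in\Z^d$, let $\Box_x=kx+[0,k)^d$. The intensity is not weakly continuous, so we work with the truncated density
\[
\rb^{\,k}_{n,T}=\frac1{n^dT}\int_0^T\dd t\sum_{x\colon\Box_x\subset\Lambda_n}\big(X_t(\Box_x)\wedge k^d\big)\le\rb_{n,T}.
\]

\begin{proposition}[Creating and holding the liquid]\label{prop:lower}
Let $\beta,R>0$ and $0<\rho<\rho^+$. There is $k$ such that, for all large $n$ and $T$,
\[
Q^n_\emptyset(\rb^{\,k}_{n,T}\ge\rho)\ge\exp\big(-Cn^d/\sqrt T-Cn^{d-2}T\big).
\]
In the low-temperature regime, $n^{d-2}$ can be replaced by $n^{d-3}$.
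\end{proposition}

\subsection{The upper bounds}
The next three statements concern the low-temperature regime, a fixed $\rho\in(\rho^-,\rho^+)$ and all sufficiently large $n$.

\begin{proposition}[Short times]\label{prop:short}
There are events $\mathcal G_n$ such that $\nu^-$-almost every configuration lies in all but finitely many of them, and
\[
Q_{\nu^-}(X_0\in\mathcal G_n,\ \rb_{n,T}\ge\rho)\le3\exp(-cn^d/\sqrt T),\qquad T\ge1.
\]
\end{proposition}

\begin{proposition}[Long times in a box]\label{prop:long}
If $T\ge Cn^2$, then $Q^n_\emptyset(\rb_{n,T}\ge\rho)\le\exp(-cn^{d-3}T)$.
\end{proposition}

\begin{proposition}[Long times in the plane]\label{prop:plane}
If $d=2$ and $T\ge Cn^2$, then $Q_\emptyset(\rb_{n,T}\ge\rho)\le\exp(-c\sqrt T)$.
\end{proposition}

\subsection{Deduction of the main theorems}
We use that the process increases with the initial condition and with the volume, see (F1) below.

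\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu^-(\mathcal G_n)\to1$ and $\emptyset$ is the smallest configuration, Proposition~\ref{prop:short} gives
\[
Q^n_\emptyset(\rb_{n,T}\ge\rho)\le Q_\emptyset(\rb_{n,T}\ge\rho)\le6\exp(-cn^d/\sqrt T).
\]
For $T\le Cn^2$, the right-hand sides of \eqref{eq:box}--\eqref{eq:plane} are all of order $n^d/\sqrt T\ge cn^{d-1}$. Hence this bound and Proposition~\ref{prop:lower} prove the theorem in that range.

For $T\ge Cn^2$, Propositions~\ref{prop:lower} and~\ref{prop:long} give \eqref{eq:box}, and Proposition~\ref{prop:plane} gives one half of \eqref{eq:plane}. For the other half, put $m=n\lceil\sqrt T/n\rceil$ and tile $\Lambda_m$ by translates of $\Lambda_n$. If $\rb_{m,T}\ge\rho$, some tile has time-averaged density at least $\rho$. By translation invariance and Proposition~\ref{prop:lower},
\[
Q_\emptyset(\rb_{n,T}\ge\rho)\ge(n/m)^2\,Q^m_\emptyset(\rb_{m,T}\ge\rho)\ge\e^{-C\sqrt T}.\qedhere
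\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
By the result of \cite{JKSZ} quoted above, $\GG$ is compact, and every closed set disjoint from $\GG$ has probability at most $\exp(-cn^{d+1})$ for large $n$. The intensity $i(\mu)$ is lower semicontinuous in $\mu$, and $i(\Rn)=\rb_{n,n}$. It is continuous on $\GG$, by Poisson domination. Since $\nu^\pm$ are stochastically extreme, they are the only elements of $\GG$ with intensities $\rho^\pm$.

(i) Choose $\rho\in(0,\rho^+)$ such that $i<\rho$ on the compact set $\GG\setminus G$, and take $k$ from Proposition~\ref{prop:lower}. Fix a continuous, compactly supported $\varphi\ge0$ with integral one. The function
\[
i_M(\mu)=\mu\Big[M\wedge\sum_{x\in\eta}\varphi(x)\Big]\le i(\mu)
\]
is continuous. If $M$ is large in terms of $k$ and $\varphi$, then $i_M(\Rn)\ge\rb^{\,k}_{n,n}$ for all $n$. Indeed, once only the points counted by $\rb^{\,k}_{n,n}$ are kept, the truncation at $M$ has no effect. Therefore $Q_\xi(i_M(\Rn)\ge\rho)\ge\exp(-Cn^{d-1/2})$. The closed set $\{i_M\ge\rho\}\setminus G$ misses $\GG$, so its probability is negligible in comparison.

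(ii) By compactness, the closed set $F\cap\{i\le\rho\}$ misses $\GG$ for some rational $\rho\in(\rho^-,\rho^+)$. It remains to show $Q_\xi(\rb_{n,n}\ge\rho)\le\exp(-cn^{d-1/2})$ for large $n$. For $\xi=\emptyset$ this is \eqref{eq:inf}. For $\nu^-$-almost every $\xi$ it follows from Proposition~\ref{prop:short}, Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\section{Equilibrium estimates}\label{sec:static}

\subsection{Standard facts}
We write $\preceq$ for stochastic domination and $\pi$ for the unit Poisson process in the volume under consideration. A \emph{chain} is a finite sequence of points of a configuration with consecutive distances at most $R$. For (F1) see the graphical construction in \cite{GK06}, and for (F2) and (F3) see \cite{GK97,CCK,DH}.
\begin{enumerate}[({F}1)]
\item Consider two processes with unit death rate and bounded birth rates satisfying $c(x,\eta)\le c'(x,\eta')$ whenever $\eta\subset\eta'$. They can be coupled so that inclusion is preserved. As $\Lambda\uparrow\R^d$, the process $Q^\Lambda$ eventually agrees with $Q$ on every bounded space-time set.
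\item The measure $\nu_a$ increases stochastically in $a$ and is positively associated. It lies between the Poisson processes of intensities $b_0a$ and $a$.
\item As $\Lambda\uparrow\R^d$, the measures $\nu_\Lambda$ increase to $\nu^-$, with convergence on local events. In particular, $\nu^-$ is reversible. Both $\nu^-$ and $\nu^+$ are extremal Gibbs measures, hence mixing under translations.
\end{enumerate}
Two further facts follow directly from the form of $\HH$.
\begin{enumerate}[({F}1)]\setcounter{enumi}{3}
\item The marginal on $\Lambda_n$ of any Gibbs measure has a density between $\e^{-Cn^{d-1}}$ and $\e^{Cn^{d-1}}$ with respect to $\nu_{\Lambda_n}$.
\item Suppose that $\eta$ satisfies the DLR equation in a bounded set $A$. Let $\eta^{\rm out}$ consist of the points outside $A$ and all points joined to them by chains, and let $\eta^{\rm in}$ be the rest. The two parts do not interact. Hence, given $\eta^{\rm out}$, the law of $\eta^{\rm in}$ is $\nu_{A'}\preceq\nu^-$, where $A'=\{y\in A\colon\operatorname{dist}(y,\eta^{\rm out})>R\}$.
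\end{enumerate}
The Dirichlet form of $Q^\Lambda$ is $\EE_\Lambda(f)=\nu_\Lambda\big[\sum_{x\in\eta}(f(\eta)-f(\eta-\delta_x))^2\big]$.

\subsection{Phase labels}
Given $k\in\N$ and $\rho\in(0,1)$, the \emph{labels at level $\rho$} are
\[
\sigma(x)=\1\{\eta(\Box_x)>\rho k^d\},\qquad x\in\Z^d.
\]
Under the dynamics, each label changes at rate at most $k^d+1$. For finite $I\subset\Z^d$, put $\sigma(I)=\sum_{x\in I}\sigma(x)$ and $W=\sum_{x\in I}(\eta(\Box_x)-3k^d)_+$. Then
\begin{equation}\label{eq:W}
\sum_{x\in I}\eta(\Box_x)\le\rho k^d|I|+3k^d\sigma(I)+W,\qquad \nu^-[\e^W]\le\big(1+\e^{(\e-4)k^d}\big)^{|I|}\le2^{|I|},
\end{equation}
by Poisson domination.

For $\sigma\in\{0,1\}^{\Z^d}$, let $\partial\sigma$ be the set of sites having a nearest neighbour with a different label. We call a random field \emph{$p$-Peierls} if $\Pb(S\subset\partial\sigma)\le p^{|S|}$ for every finite $S$. The following coarse-graining statement is of the type introduced in \cite{Pis}.

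\begin{lemma}[Peierls bound]\label{lem:peierls}
In the low-temperature regime, let $\rho\in(\rho^-,\rho^+)$ and $p>0$. For all large $k$, the labels at level $\rho$ are $p$-Peierls under $\nu^-$.
\end{lemma}

\begin{proof}
Fix a finite $S\subset\Z^d$. By (F3) we may take $\eta\sim\nu_\Lambda$, where the cube $\Lambda$ contains a large neighbourhood of all blocks involved.

\emph{Step 1: Two colours.} We use the representation of \cite{Rue,CCK}. Given $\eta$, let $\zeta$ be a unit Poisson process on $\R^d\setminus B(\eta)$. As $\beta=1$, the pair consists of independent unit Poisson processes on $\Lambda$ and on $\R^d$, conditioned to be more than $R/2$ apart. Thus $\zeta$ has density proportional to $\exp(-|\Lambda\cap B(\zeta)|)$, and given $\zeta$, the configuration $\eta$ is Poisson on $\Lambda\setminus B(\zeta)$. The law of $\zeta$ is the wired measure, which tends to $\nu^+$ as $\Lambda\uparrow\R^d$, see \cite{DH}. Consequently
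\begin{equation}\label{eq:dual}
\rho^+=\nu^-(0\notin B(\eta)).
\end{equation}

The union $\eta+\zeta$ has density proportional to $2^N$ with respect to $\pi$. Here $N$ counts the clusters contained in $\Lambda$, when points at distance at most $R/2$ are joined. Adding a point lowers $N$ by at most $3^d$. Hence a bounded set $A$ is void with probability at most $\exp(-2^{-3^d}|A|)$.

Partition space into cubic \emph{cells} of side $s=R/(4\sqrt d)$. Points in the same or in touching cells have the same colour. Let $J=\lceil4\sqrt d\,\rceil+2$, and call a cell \emph{bad} if some cell within sup-distance $J$ of it, in lattice units, is void. Any $m$ cells include at least $m/(4J+1)^d$ cells with disjoint $J$-neighbourhoods. Therefore
\begin{equation}\label{eq:bad}
\Pb(m\text{ given cells are bad})\le q^m,\qquad\text{where }q\to0\text{ as }R\to\infty.
\end{equation}

\emph{Step 2: Four events.} Let $\Box_x^j$ be the union of the blocks $\Box_y$ with $|y-x|_\infty\le j$. Call a configuration \emph{screened} if it has no chain from $\Box^2_x$ to the complement of $\Box^4_x$. Fix $\rho'\in(\rho,\rho^+)$. If $x\in\partial\sigma$, then one of the following occurs, where $y$ ranges over $|y-x|_\infty\le1$.
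\begin{itemize}
\item $E_1(x)$: $\eta$ is screened, and $\eta(\Box_y)>\rho k^d$ for some $y$.
\item $E_2(x)$: $\zeta$ is screened, and $|\Box_y\setminus B(\zeta)|<\rho'k^d$ for some $y$.
\item $E_3(x)$: for some $y$, $|\Box_y\setminus B(\zeta)|\ge\rho'k^d$ and $\eta(\Box_y)\le\rho k^d$.
\item $E_4(x)$: neither $\eta$ nor $\zeta$ is screened.
\end{itemize}
For $k>R$ these events are determined in $\Box_x^5$. We claim that there is $\delta_k\to0$ with
\begin{equation}\label{eq:four}
\Pb\big(E_i(x)\text{ for all }x\in S'\big)\le\delta_k^{|S'|}
\end{equation}
for each $i$ and each $S'\subset S$ whose sites are at sup-distance at least $11$. This suffices, because it gives $\Pb(S\subset\partial\sigma)\le4\cdot2^{|S|}\delta_k^{|S|/(4\cdot11^d)}$.

By (F5), the probability of $E_1(x)$ given $\eta$ outside $\Box^4_x$ is at most $3^d\nu^-(\eta(\Box_0)>\rho k^d)$. Likewise, the probability of $E_2(x)$ given $\zeta$ outside $\Box^4_x$ is at most $3^d\nu^-(|\Box_0\setminus B(\eta)|<\rho'k^d)$. Both bounds tend to zero by the ergodic theorem and \eqref{eq:dual}. Given $\zeta$, the events $E_3(x)$, $x\in S'$, are independent lower deviations of Poisson variables. This proves \eqref{eq:four} for $i\le3$.

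\emph{Step 3: The fourth event.} We show that $E_4(x)$ forces a self-avoiding nearest-neighbour path of $\lfloor k/s\rfloor$ bad cells in $\Box_x^4$. Suppose that there is no such path. Let $\mathcal K$ consist of the cells meeting $\Box^2_x$ and the bad cells attached to them by paths of bad cells. It lies within sup-distance $k+s$ of $\Box_x^2$. Let $\Sigma$ be the set of neighbours of $\mathcal K$ in the infinite component of its complement. Then $\Sigma$ contains no bad cell, and it is connected when touching cells count as adjacent \cite{Tim}.

The cells within distance $J$ of $\Sigma$ are therefore all occupied, and all by the same colour. Every chain from $\Box_x^2$ to the complement of $\Box_x^4$ has a point in one of these cells. So the other colour is screened, and $E_4(x)$ fails. Counting paths and using \eqref{eq:bad}, we get \eqref{eq:four} for $i=4$ with $\delta_k=Ck^d(2dq)^{\lfloor k/s\rfloor}$. This tends to zero if $R_0$ is large.
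\end{proof}

\subsection{Stability of the vapour in a weak field}
The \emph{contours} of $\sigma\in\{0,1\}^{\Z^d}$ are the connected components of the set of edges with unequal labels, two edges being adjacent if their dual plaquettes intersect. A finite contour $\gamma$ is the edge boundary of a finite set $V(\gamma)$. There are at most $C^m$ possible contours with $m$ edges and $0\in V(\gamma)$, where $C=C(d)$. Distinct contours are disjoint, and $m$ edges have at least $m/d$ endpoints. Expanding the product, we find for a $p$-Peierls field and weights $y_\gamma\ge0$ that
\begin{equation}\label{eq:contours}
\E\Big[\prod_{\gamma\text{ finite contour of }\sigma}\e^{y_\gamma}\Big]\le\exp\Big(\sum_\gamma p^{|\gamma|/d}(\e^{y_\gamma}-1)\Big).
\end{equation}
For $K\in\N$ and real $n\ge1$, let $\Lambda_{n,K}=[0,Kn)\times[0,n)^{d-1}$, a row of $K$ cubes.

\begin{lemma}[Weak fields]\label{lem:field}
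In the low-temperature regime, let $\rho_1\in(\rho^-,\rho^+)$. There is $\theta\in(0,1)$ such that, for all large $n$ and all $K$,
\[
\nu^-\big[\exp\big(\theta\,\eta(\Lambda_{n,K})/n\big)\big]\le\exp(\theta\rho_1Kn^{d-1}).
\]
\end{lemma}

\begin{proof}
Use labels at a level $\rho_0\in(\rho^-,\rho_1)$ and put $\eps=(\rho_1-\rho_0)/5$. Choose $p$ with $\sum_{\gamma\colon0\in V(\gamma)}(\e p^{1/d})^{|\gamma|}\le\eps$. Then choose $k$ so that $\sigma$ is $p$-Peierls, $\nu^-[\sigma(0)]\le\eps$ and $\eps k^d\ge1$.

Almost surely all contours are finite, and each site lies in finitely many of the sets $V(\gamma)$. The field $\sigma+\sum_\gamma\1_{V(\gamma)}$ is then constant modulo $2$. By ergodicity the constant is deterministic. It is $0$, because the field vanishes at the origin with probability at least $1-2\eps$. Hence $\sigma\le\sum_\gamma\1_{V(\gamma)}$.

Let $I$ index the blocks meeting $\Lambda_{n,K}$. A lattice line in the second coordinate direction contains at most $n$ sites of $I$, and it contains an edge of $\gamma$ if it meets $V(\gamma)$. Thus $y_\gamma:=|V(\gamma)\cap I|/n\le|\gamma|$. By \eqref{eq:contours} and $\e^y-1\le y\e^y$, we get $\nu^-[\e^{\sigma(I)/n}]\le\e^{\eps|I|/n}$.

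Take $\theta=1/(6k^d)$. By \eqref{eq:W} and the Cauchy--Schwarz and Jensen inequalities, the expectation in the lemma is at most
\[
\e^{\theta\rho_0k^d|I|/n}\,\e^{\eps|I|/(2n)}\,2^{\theta|I|/n}\le\exp\big(\theta(\rho_0+4\eps)k^d|I|/n\big).
\]
Finally, $k^d|I|=(1+o(1))Kn^d$ uniformly in $K$.
\end{proof}

\subsection{A volume functional that ignores the bulk}
The function $\sigma(I)$ responds to every label, so its squared gradient is of volume order. In \cite{BM} this is remedied by blocks of polylogarithmic size, at the price of logarithmic factors. We instead discard a summable fraction of minority labels on each of a growing sequence of scales. Let $\nabla_x\Phi$ denote the change of $\Phi$ when $\sigma(x)$ is flipped.

\begin{lemma}[Volume functional]\label{lem:Phi}
For every $\eps\in(0,1)$ there are $p,c_*>0$ with the following property. For every large cube $I\subset\Z^d$ there is $\Phi\colon\{0,1\}^I\to[0,|I|]$ such that
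\[
|\Phi-\sigma(I)|\le\eps|I|,\qquad|\nabla_x\Phi|\le2,
\]
and such that $\Gamma:=\sum_x(\nabla_x\Phi)^2$ satisfies $\E[\e^{c_*\Gamma}]\le2$ for every $p$-Peierls field.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.} Put $m=4d+2$, $w=m^d+1$ and $M_j=(l(j+1))^d$ for $j\ge0$. Choose $l\in\N$ so large that $\sum_jw/M_j\le\eps/4$. In particular $l>m$. Partition $\Z^d$ into nested \emph{$j$-cubes} of side $L_j=l^jj!$, so that a $(j+1)$-cube has $M_j$ children. Set $u(\{x\})=\sigma(x)$, and for a $(j+1)$-cube $\Delta$ set
\[
s(\Delta)=\sum_{\Delta'\text{ child of }\Delta}u(\Delta'),\qquad u(\Delta)=\Big(\frac{s(\Delta)-w}{M_j-2w}\vee0\Big)\wedge1.
\]
Define $J$ by $L_J\le|I|^{1/(2d)}<L_{J+1}$, and let
\[
\Phi=L_J^d\sum_{J\text{-cubes }\Delta\subset I}u(\Delta).
\]
We have $|u(\Delta)-s(\Delta)/M_j|\le w/M_j$, and the $J$-cubes in $I$ cover all but $o(|I|)$ of its sites. This gives the first claim. The second follows from $\prod_j(1-2w/M_j)^{-1}\le2$.

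\emph{Step 2: Active cubes.} The \emph{type} of a $0$-cube is its label. A $(j+1)$-cube has type $0$ if $s\le w-1$, type $1$ if $s\ge M_j-w+1$, and is \emph{mixed} otherwise. A cube of type $i$ has $u=i$. Two cubes of the same level are neighbours if they share a face. A cube is \emph{active} if it is mixed or has a neighbour that is not of the same type. The active $0$-cubes are the sites of $\partial\sigma$.

We claim that an active $(j+1)$-cube $\Delta$ and its neighbours together have at least $m$ active children. Suppose not, and let $\Delta'$ be any neighbour. Regard the children of $\Delta\cup\Delta'$ as the sites of a box. Call a coordinate hyperplane of this box \emph{clean} if it contains no active child. There is a clean hyperplane in each direction, and the type is constant on each clean hyperplane. Hyperplanes in different directions meet, so, as $d\ge2$, all clean hyperplanes have the same type. At most $m^d=w-1$ children lie on no clean hyperplane. Hence $\Delta$ and $\Delta'$ both have this type. Since $\Delta'$ was arbitrary, $\Delta$ is not active, a contradiction.

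Let $S_J$ be the set of active $J$-cubes in $I$. Going down, let $S_j$ be the set of active children of the cubes in $S_{j+1}$ and of their neighbours. A child is counted for at most $2d+1$ cubes of $S_{j+1}$, so the claim gives
\begin{equation}\label{eq:doubling}
|S_j|\ge2|S_{j+1}|.
\end{equation}

Flipping $\sigma(x)$ changes $s$ by at most one on each ancestor of $x$. If some ancestor of level at most $J$ is not mixed, its value of $u$ stays the same, and so does $\Phi$. Thus $\nabla_x\Phi\ne0$ implies that all these ancestors are mixed, and so belong to $S_J,\dots,S_1$. It follows that $\Gamma\le4M_0|S_1|\le4M_0|S_0|$.

\emph{Step 3: Counting.} We count the possible sequences $(S_J,\dots,S_0)$ with $|S_0|=i\ge1$. By \eqref{eq:doubling}, the sizes $i_j=|S_j|$ satisfy $1\le i_j\le2^{-j}i$, which leaves at most $2^i$ choices for them. There are at most $|I|^{i_J}$ choices for $S_J$. Given $S_{j+1}$, the number of choices for $S_j$ is at most
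\[
\binom{(2d+1)M_ji_{j+1}}{i_j}\le\big(\e(2d+1)M_j\big)^{i_j}.
\]
Now $\sum_j2^{-j}\log M_j<\infty$, and $2^{-J}\log|I|\le2^{1-J}d\log L_{J+1}$ is bounded in $J$. So there are at most $C^i$ sequences, with $C$ depending only on $\eps$ and $d$. As $S_0\subset\partial\sigma$, we get $\Pb(|S_0|=i)\le(Cp)^i$. For $p=1/(2\e C)$ this yields $\E[\e^{|S_0|}]\le2$, and we take $c_*=1/(4M_0)$.
\end{proof}

\section{Travelling Gibbs measures}\label{sec:travel}

In this section $\beta,R>0$ are arbitrary. We write $x=(x_1,x_\perp)$, $e_1$ for the first unit vector, and $D_xg(\eta)=g(\eta+\delta_x)-g(\eta)$.

\subsection{The comparison principle}
The internal forces of a translation-invariant system sum to zero. In the theory of liquids this gives classical sum rules for density profiles \cite{LMB}. Here it allows us to express a translation through births and deaths.

\begin{lemma}[Travelling barriers]\label{lem:travel}
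Let $a(x)=\alpha(x_1)\chi(x_\perp)$, where $0\le\alpha\in C^1_c(\R)$, and $\chi\ge0$ is bounded, measurable and compactly supported. For $v\in\R$ put
\[
a_t(x)=a(x-vte_1),\qquad\mu_t=\nu_{a_t},\qquad q_t=a_tb-v\,\partial_1(a_tb).
\]
Let $X$ be a process in a cube $\Lambda$ with unit death rate and a bounded birth rate $c(x,\eta)$ that increases in $\eta$. Start it from the marginal of $\mu_0$ on $\Lambda$. Suppose that $q_s(x,\eta)\le c(x,\eta_\Lambda)$ for all $s\le t$, all $\eta$ and almost every $x\in\Lambda$. Then $X_t$ dominates the marginal of $\mu_t$ on $\Lambda$. If the opposite inequality holds, then $X_t$ is dominated by this marginal.
\end{lemma}

\begin{proof}
Let $w_t$ be the density of $\mu_t$ with respect to $\lambda$. The constant $Z(a_t)$ does not depend on $t$. As a function of the particle positions, $\HH$ is Lipschitz and translation invariant. Its derivatives in the first coordinates of the particles therefore sum to zero almost everywhere. It follows that
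\[
\partial_tw_t(\eta)=-v\sum_{x\in\eta}\frac{\partial w_t}{\partial x_1}(\eta).
\]
Moreover $w_t(\eta+\delta_x)=w_t(\eta)a_t(x)b(x,\eta)$. For bounded measurable $g$, the Mecke formula gives
\[
\frac{\dd}{\dd t}\mu_t[g]=-v\,\mu_t\Big[\int\dd x\,\partial_1(a_tb)(x,\eta)\,g(\eta+\delta_x)\Big].
\]
Since $\int\dd x\,\partial_1(a_tb)(x,\eta)=0$, we may replace $g(\eta+\delta_x)$ by $D_xg(\eta)$. The Mecke formula also gives $\mu_t[\int\dd x\,a_tb\,D_xg]=\mu_t[\sum_{x\in\eta}(g(\eta)-g(\eta-\delta_x))]$. Together,
\[
\frac{\dd}{\dd t}\mu_t[g]=\mu_t\Big[\int\dd x\,q_t(x,\eta)D_xg(\eta)+\sum_{x\in\eta}\big(g(\eta-\delta_x)-g(\eta)\big)\Big].
\]

Let $P_t$ be the semigroup of $X$ and let $g$ be a bounded increasing function of $\eta_\Lambda$. By (F1), so is $g_s=P_{t-s}g$. The bounds $|\partial_sg_s|\le C(1+|\eta|)$ and $w_s+|\partial_sw_s|\le C^{1+|\eta|}$ allow us to differentiate under the integral, and
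\[
\frac{\dd}{\dd s}\mu_s[g_s]=\mu_s\Big[\int_\Lambda\dd x\,\big(q_s(x,\eta)-c(x,\eta_\Lambda)\big)D_xg_s(\eta)\Big].
\]
As $D_xg_s\ge0$, integration over $s\in[0,t]$ proves both assertions.
\end{proof}

\subsection{The transition density}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
If a process is reversible for $w(\eta)\lambda(\dd\eta)$ with $w(\emptyset)=1$, then
\begin{equation}\label{eq:rev}
\Pb_\emptyset(X_t\in\dd\eta)=w(\eta)\,\Pb_\eta(X_t=\emptyset)\,\lambda(\dd\eta).
\end{equation}
We use this identity first in small cubes and then in $\Lambda_n$.

\emph{Step 1: One wired cube.} Put $L=n/\lceil n/\sqrt t\,\rceil$, so that $1/2\le L\le\sqrt t$ and $1/L\le1/\sqrt t+1/n$. Let $A=[0,L)^d$, and let $A^\circ$ be the set of points at distance more than $R/2$ from $A^c$. The wired energy $\HH_A(\eta)=|A^\circ\cap B(\eta)|$ satisfies $\HH_A\ge\HH-CL^{d-1}$ for configurations in $A$. The birth rate $b_A=\exp(-\beta D_x\HH_A)$ increases in $\eta$, and $b_A(x,\eta_A)\ge b(x,\eta)$ for all $\eta$ and all $x\in A$. Let $\Pb^A$ be the law of the process in $A$ with this birth rate. It is reversible for $\e^{-\beta\HH_A}\lambda$, so \eqref{eq:rev} gives
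\begin{equation}\label{eq:wired}
\Pb^A_\pi(X_t=\emptyset)=\e^{-|A|}\,\Pb^A_\emptyset\big[\e^{\beta\HH_A(X_t)}\big].
\end{equation}

Set $v=(L+2)/t\le3/\sqrt t$ and $z=(1-(1+\kappa)v)_+$. We claim that $X_t\succeq\nu_{z\1_A}$ under $\Pb^A_\emptyset$. We may assume $z>0$. In Lemma~\ref{lem:travel} take $\chi=\1_{[0,L)^{d-1}}$, and take $\alpha$ with
\[
0\le\alpha\le z,\qquad|\alpha'|\le1,\qquad\alpha=z\text{ on }[-L-2,-2],\qquad\alpha=0\text{ on }[0,\infty).
\]
By \eqref{eq:b}, $q_s\le(z+(1+\kappa)v)b=b\le b_A$ on $A$. On $A$ we also have $a_0=0$ and $a_t=z$. The claim follows from the lemma and (F2). Now \eqref{eq:wired} yields
\[
\Pb^A_\pi(X_t=\emptyset)\ge\e^{-|A|}\,\frac{\e^{z|A|-CL^{d-1}}}{Z(z\1_A)}\ge\frac{\exp(-C|A|/\sqrt t-C|A|/L)}{Z(\1_A)}.
\]

\emph{Step 2: The whole box.} Tile $\Lambda_n$ by translates of $A$. By (F1), the process $Q^n_\pi$ is dominated by independent wired processes in the tiles. Subadditivity of $\HH$ gives $Z(\1_{\Lambda_n})\ge Z(\1_A)^{(n/L)^d}$. Hence
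\[
Z(\1_{\Lambda_n})\,Q^n_\pi(X_t=\emptyset)\ge\exp(-Cn^d/\sqrt t-Cn^{d-1}).
\]
Under $Q^n_\eta$, all initial particles are dead at time $t$ with probability $(1-\e^{-t})^{|\eta|}$. Given this, $X_t\preceq\pi$, because $b\le1$. Therefore
\[
Q^n_\eta(X_{2t}=\emptyset)\ge(1-\e^{-t})^{|\eta|}\,Q^n_\pi(X_t=\emptyset).
\]
The theorem follows from \eqref{eq:rev} at time $2t$ with $w=\e^{-\beta\HH}$.
\end{proof}

\subsection{Sweeping out the liquid}
We next use a barrier from above. For $d\ge4$, keeping a particle alive for a time $n^2$ costs much less than $n^{d-1}$, so the barrier must tolerate some immortal particles.

Let $\Lambda=[0,n)^d$ with $n\ge1$ real, and let $S$ be a finite configuration in $\Lambda$. Let $X^S$ be the process in $\Lambda$ with birth rate $b(x,\eta+S)$, started from $\pi$. Let $U\subset\R^{d-1}$ be the projection of the $R$-neighbourhood of $S$ along $e_1$, so that $|U|\le C|S|$.

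\begin{lemma}[Sweeping]\label{lem:sweep}
There is $C_0=C_0(d,\beta,R)$ with the following property. Let $K\in\N$, $h\in(0,1]$ and $t\ge C_0Kn/h$, and put $a_S(x)=\e^h(1+\1_U(x_\perp)/b_0)\1_{\Lambda_{n,K}}(x)$. Then, for every increasing $g\ge0$,
\[
\E[g(X^S_t)]^K\le\e^{C_0n^{d-1}}\,\nu_{a_S}\Big[\prod_{j=0}^{K-1}g\big((\vartheta_{jne_1}\eta)_\Lambda\big)\Big].
\]
\end{lemma}

\begin{proof}
Take $\chi=(1+\1_U/b_0)\1_{[0,n)^{d-1}}$. Choose $\alpha$ with $|\alpha'|\le C$ and
\[
\alpha\ge1/b_0\text{ on }[0,n],\qquad\alpha\ge\e^h\text{ on }[0,2n],\qquad\alpha=\e^h\text{ on }[2n,(K+2)n].
\]
Move this profile with velocity $-v$, where $v=h/(2\kappa+2C)$. For $s\le(K+1)n/v$ and $x\in\Lambda$, \eqref{eq:b} gives
\[
q_s(x,\eta)\ge\e^h(1-h/2)\,\chi(x_\perp)b(x,\eta)\ge\chi(x_\perp)b(x,\eta)\ge b(x,\eta_\Lambda+S).
\]
For the last step, note that $\chi b\ge1$ if $x_\perp\in U$, while otherwise $S$ does not affect the rate at $x$.

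On $\Lambda$ the measure $\mu_0=\nu_a$ dominates $\pi$. By Lemma~\ref{lem:travel} and (F1),
\[
\E[g(X^S_{jn/v})]\le\nu_a\big[g((\vartheta_{jne_1}\eta)_\Lambda)\big],\qquad j=2,\dots,K+1.
\]
The law of $X^S_t$ decreases in $t$, since $X^S_s\preceq\pi$ for all $s$. So for $t\ge(K+1)n/v$, each left-hand side is at least $\E[g(X^S_t)]$. We multiply the $K$ inequalities and use positive association to get
\[
\E[g(X^S_t)]^K\le\nu_a\Big[\prod_{j=2}^{K+1}g\big((\vartheta_{jne_1}\eta)_\Lambda\big)\Big].
\]
The product depends only on the points in $\Lambda_{n,K}+2ne_1$, where $a$ is the translate of $a_S$. All points of $\nu_a$ lie in $\R\times[0,n)^{d-1}$. Hence the points in this row of cubes interact with the others only across its two end faces. That interaction energy is at most $Cn^{d-1}$, whatever $K$ is, and removing it proves the lemma.
\end{proof}

To apply the lemma to an arbitrary initial configuration $\eta$, let $S$ be the set of its particles that are alive at time $t$. The other particles present at time $t$ are contained in a Poisson process of intensity at most one, independent of $S$. By the Markov property and (F1), conditionally on $S$,
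\begin{equation}\label{eq:survivors}
X_{2t}\preceq S+X^S_t\qquad\text{under }Q^\Lambda_\eta.
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

Theorem~\ref{thm:heat} creates the liquid. To hold it, we use an exponential test function of the kind suggested by H.-T.~Yau and analysed in \cite{BM}, now built from Lemma~\ref{lem:Phi}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $\nu=\nu_{\Lambda_n}$ and $\EE=\EE_{\Lambda_n}$. Choose $\rho_1\in(\rho,\rho^+)$ and $\eps\in(0,1/4)$ with $(1-\eps)(1-4\eps)\rho_1>\rho$. Use labels at level $\rho_1$, with $k$ so large that $\nu^+(\sigma(0)=0)\le\eps/2$. Let $I$ index the blocks contained in $\Lambda_n$.

In the low-temperature regime, take $\rho_1>\rho^-$, let $\Phi$ be as in Lemma~\ref{lem:Phi}, and take $k$ large enough for the Peierls bound required there. In the general case, take $\Phi=\sigma(I)$, so that $\Gamma=|I|$.

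\emph{Step 1: The test function.} By (F4) and Markov's inequality under $\nu^+$,
\[
\nu\big(\Phi\ge(1-2\eps)|I|\big)\ge\nu\big(\sigma(I)\ge(1-\eps)|I|\big)\ge\tfrac12\e^{-Cn^{d-1}}.
\]
For a large constant $A$, the function
\[
F=\exp\Big(\frac An\big(\Phi-(1-3\eps)|I|\big)\Big)
\]
therefore satisfies $\nu[F^2]\ge8$ and $\|F\|_\infty\le\e^{Cn^{d-1}}$. Labels flip at bounded rates and $|\nabla_x\Phi|\le2$, so $\EE(F)\le Cn^{-2}\nu[F^2\Gamma]$. In the low-temperature regime, Jensen's inequality, (F4) and Lemma~\ref{lem:Phi} give
\[
c_*\frac{\nu[F^2\Gamma]}{\nu[F^2]}\le\log\frac{\nu[F^2\e^{c_*\Gamma}]}{\nu[F^2]}\le Cn^{d-1}+\log\nu^-[\e^{c_*\Gamma}]\le Cn^{d-1}.
\]
Thus $\EE(F)\le Ce_n\nu[F^2]$, with $e_n=n^{d-3}$ at low temperature and $e_n=n^{d-2}$ in general.

Put $f=(F-1)_+\1\{|\eta|\le3n^d\}$. Since $\nu(|\eta|>3n^d)\le\e^{-n^d}$, the indicator lowers $\nu[f^2]$ and raises $\EE(f)$ by at most $\e^{-n^d/2}$ for large $n$. Using $(F-1)_+^2\ge F^2/2-1$, we obtain
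\[
\nu[f^2]\ge\tfrac14\nu[F^2]\ge1,\qquad\EE(f)\le Ce_n\nu[f^2].
\]

\emph{Step 2: Holding.} Let $\widetilde P_t$ be the semigroup of the process killed on leaving $\{f>0\}$. It is symmetric, so $t\mapsto\nu[f\widetilde P_tf]$ is log-convex. The derivative of this function at zero is $-\EE(f)$. Consequently
\begin{equation}\label{eq:hold}
Q^n_\nu\big(f(X_t)>0\text{ for all }t\le T\big)\ge\frac{\nu[f\widetilde P_Tf]}{\|f\|_\infty^2}\ge\exp(-Cn^{d-1}-Ce_nT).
\end{equation}

\emph{Step 3: Creating.} Apply Theorem~\ref{thm:heat} with $2t=\eps T$. On $\{f>0\}$ we have $(1-\e^{-t})^{|\eta|}\ge\exp(-Cn^d/\sqrt T)$. The Markov property and \eqref{eq:hold} give
\[
Q^n_\emptyset\big(f(X_t)>0\text{ for all }t\in[\eps T,T]\big)\ge\exp\big(-Cn^d/\sqrt T-Cn^{d-1}-Ce_nT\big).
\]
The middle term can be dropped, since $n^{d-1}\le n^d/\sqrt T+n^{d-3}T$. Finally, $f>0$ implies $\sigma(I)\ge(1-4\eps)|I|$. On the event above we therefore have $\rb^{\,k}_{n,T}\ge(1-\eps)(1-4\eps)\rho_1k^d|I|/n^d$, which exceeds $\rho$ for large $n$.
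\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

Throughout this section we work in the low-temperature regime.

\subsection{Short times}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Use labels at a level $\rho_1\in(\rho^-,\rho)$ and put $\eps=(\rho-\rho_1)/20$. Choose $k$ so large that the Peierls bound required by Lemma~\ref{lem:Phi} holds, $\nu^-[\sigma(0)]<\eps$ and $\eps k^d\ge2$. Let $I$ index the blocks meeting $\Lambda_n$, let $\Phi$ be the corresponding functional, and set $\mathcal G_n=\{\sigma(I)\le\eps|I|\}$. By the ergodic theorem, $\nu^-$-almost every configuration eventually lies in $\mathcal G_n$.

We use the forward and backward martingales of Lyons and Zheng \cite{LZ}. Under $Q_{\nu^-}$, the process
\[
\mathcal M_t=\Phi(X_t)-\Phi(X_0)-\int_0^t\dd s\,\LL\Phi(X_s)
\]
is a martingale whose jumps $\nabla_x\Phi$ occur at rates at most $k^d+1$. Recall that $\e^y-1-y\le y^2$ for $|y|\le1$. So for $|\theta|\le1/4$, the process
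\[
\exp\Big(2\theta\mathcal M_t-4\theta^2(k^d+1)\int_0^t\dd s\,\Gamma(X_s)\Big)
\]
is a supermartingale. Take $\theta=c/\sqrt T$ with $c$ small. The Cauchy--Schwarz and Jensen inequalities, stationarity and Lemma~\ref{lem:Phi} give
\[
Q_{\nu^-}[\e^{\pm\theta\mathcal M_t}]\le\nu^-\big[\e^{4\theta^2(k^d+1)T\Gamma}\big]^{1/2}\le2,\qquad t\le T.
\]
Let $\widehat{\mathcal M}_t$ be the same functional of the reversed path $(X_{t-s})_{s\le t}$. It has the law of $\mathcal M_t$, and $\Phi(X_t)-\Phi(X_0)=(\mathcal M_t-\widehat{\mathcal M}_t)/2$. Denote averages over $[0,T]$ by a bar. Using Cauchy--Schwarz and Jensen once more,
\[
Q_{\nu^-}\big[\exp\big(\theta(\overline\Phi-\Phi(X_0))\big)\big]\le2.
\]

By \eqref{eq:W} and Jensen's inequality, $\overline W\le\eps k^d|I|$ outside an event of probability at most $\e^{-|I|}$. If this holds and $\rb_{n,T}\ge\rho$, then \eqref{eq:W} gives $\overline{\sigma(I)}\ge6\eps|I|$ for large $n$. If also $X_0\in\mathcal G_n$, then $\overline\Phi-\Phi(X_0)\ge3\eps|I|$. The probability in the proposition is thus at most $\e^{-|I|}+2\e^{-3\eps\theta|I|}$.
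\end{proof}

\subsection{Long times in a box}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
\emph{Step 1: One diffusive time.} Fix $\rho^-<\rho_1<\rho_2<\rho$ and take $\theta$ from Lemma~\ref{lem:field}. Choose $\theta'<\theta$ and $K\in\N$ with $\theta\rho_1+C_0/K\le\theta'\rho_2$. Put $h=(\theta-\theta')/n$ and $\tau=2C_0Kn/h$, a constant multiple of $n^2$.

Since $\HH$ is increasing, $Z(a+a')\le Z(a)\exp(\int a')$ for any two activities. Also $Z(a_S)\ge Z(\1_{\Lambda_{n,K}})$. Therefore
\[
\nu_{a_S}\big[\e^{\theta'|\eta|/n}\big]=\frac{Z(\e^{\theta'/n}a_S)}{Z(a_S)}\le\e^{CKn|S|}\,\nu_{\Lambda_{n,K}}\big[\e^{\theta|\eta|/n}\big]\le\exp\big(CKn|S|+\theta\rho_1Kn^{d-1}\big),
\]
where the last step uses (F3) and Lemma~\ref{lem:field}. Lemma~\ref{lem:sweep} with $g=\e^{\theta'|\eta|/n}$ now gives
\[
\E\big[\exp(\theta'|X^S_{\tau/2}|/n)\big]\le\exp\big(\theta'\rho_2n^{d-1}+Cn|S|\big).
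\]
In \eqref{eq:survivors}, with $t=\tau/2$, the initial particles belong to $S$ independently with probability $\e^{-\tau/2}$. Averaging over $S$, we get for large $n$ and every $\eta$
\begin{equation}\label{eq:onestep}
Q^n_\eta\big[\e^{\theta'|X_\tau|/n}\big]\le\e^{\theta'\rho_2n^{d-1}}\big(1+\e^{Cn-\tau/2}\big)^{|\eta|}\le\exp\big(\theta'\rho_2n^{d-1}+|\eta|/n^2\big).
\end{equation}

\emph{Step 2: Iteration.} Put $u=\theta'/n-1/n^2$. For $s\ge0$ and $J\in\N$,
\[
Q^n_\emptyset\Big[\exp\Big(u\sum_{j=0}^{J-1}|X_{s+j\tau}|+n^{-2}|X_{s+(J-1)\tau}|\Big)\Big]\le\exp(J\theta'\rho_2n^{d-1}).
\]
For $J=1$ this follows from $X_s\preceq\nu^-$, Lemma~\ref{lem:field} and Jensen's inequality. The induction step is \eqref{eq:onestep}. Take $J=\lceil T/\tau\rceil$ and average over $s\in[0,\tau]$. The inequalities of Jensen and Markov give
\[
Q^n_\emptyset(\rb_{n,T}\ge\rho)\le\exp\big(-u\rho n^dT/\tau+(T/\tau+1)\theta'\rho_2n^{d-1}\big).
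\]
Since $un\to\theta'$ and $\rho>\rho_2$, this is at most $\exp(-cn^{d-1}T/\tau)$ once $n$ and $T/\tau$ are large.
\end{proof}

\subsection{Long times in the plane}
Let $d=2$. The infinite system has no empty boundary, but (F5) supplies one on the scale at which the clusters meeting $\Lambda_n$ end. To use it, we turn Lemma~\ref{lem:sweep} into an inequality for the Dirichlet form.

\begin{lemma}[Hardy-type inequality]\label{lem:hardy}
Fix $\rho_1\in(\rho^-,\rho^+)$ and $\eps\in(0,1)$. For configurations in $\Lambda_r$, let $\mathcal B$ be either the event $\{|\eta|\ge\rho_1r^2\}$ or the event that there is a chain of diameter at least $\eps r$. For all large $r$ we have $\nu^-(\eta_{\Lambda_r}\in\mathcal B)\le\e^{-cr}$, and
\[
\nu_A[f^2\1_{\mathcal B}]\le Cr\,\EE_A(f)+\frac Cr\,\nu_A[f^2]
\]
for every Borel set $A\subset\Lambda_r$ and every bounded $f$.
\end{lemma}

\begin{proof}
\emph{Step 1: A row of squares.} Let $\mathcal B^K$ be the increasing event that the translate of $\mathcal B$ occurs in each of the $K$ squares of $\Lambda_{r,K}$. We claim that there is $c_0>0$ such that, for large $r$ and all $K$,
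\begin{equation}\label{eq:row}
\nu^-(\mathcal B^K)\le\e^{-c_0Kr}.
\end{equation}
For the first event, apply Lemma~\ref{lem:field} with a density in $(\rho^-,\rho_1)$.

For the second event, work under $\nu_\Lambda$ with $\Lambda$ large, and use the cells from the proof of Lemma~\ref{lem:peierls}. Give a cell the label $1$ if its closure meets $B(\eta)$, and $0$ otherwise. Suppose that a cell has a neighbour with a different label. Within distance $J$ of it there are then two adjacent cells, one with and one without a point of $\eta$. The latter is void of both colours, so the original cell is bad. By \eqref{eq:bad}, this field is $q$-Peierls.

The field has finite support. The cells along a chain form a connected set with label $1$, so they lie in $V(\gamma)$ for a single contour $\gamma$. On $\mathcal B^K$, choose such a contour for each square. A contour chosen for $i$ squares has length at least $c_1ir$, with $c_1=c_1(\eps,R)>0$. Hence the contours of length at least $c_1r$ whose interior meets $\Lambda_{r,K}$ have total length at least $c_1Kr$. Apply \eqref{eq:contours} with $y_\gamma=|\gamma|$ for these contours and $y_\gamma=0$ otherwise. For $R_0$ large this gives $\nu_\Lambda(\mathcal B^K)\le\exp(-c_1Kr+CKr^22^{-c_1r})$, and \eqref{eq:row} follows.

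\emph{Step 2: One diffusive time.} Apply Lemma~\ref{lem:sweep} with $n=r$, $S=\emptyset$, $g=\1_{\mathcal B}$, $h=c_0/(8r)$ and $t=C_0Kr/h$. By (F3), Cauchy--Schwarz, Poisson domination and \eqref{eq:row},
\[
Q^r_\pi(X_t\in\mathcal B)^K\le\e^{C_0r}\,\nu^-\big[\e^{h\eta(\Lambda_{r,K})}\1_{\mathcal B^K}\big]\le\exp(C_0r+2hKr^2-c_0Kr/2).
\]
Fix $K\ge8C_0/c_0$. Then $Q^r_\pi(X_t\in\mathcal B)\le\e^{-c_0r/8}$, and $t$ is a constant multiple of $r^2$. Put $\mathcal B'=\mathcal B\cap\{|\eta|\le r^3\}$. By (F1) and \eqref{eq:survivors}, there is $c_2>0$ such that
\[
Q^A_\eta(X_{2t}\in\mathcal B')\le\e^{-c_0r/8}+r^3\e^{-t}\le\e^{-4c_2r}
\]
for every configuration $\eta\in\mathcal B'$ in $A$.

\emph{Step 3: The Dirichlet form.} Let $P_t$ be the semigroup of $Q^A$ on $L^2(\nu_A)$. By symmetry and the Schur test,
\[
\|\1_{\mathcal B'}P_t\|^2=\|\1_{\mathcal B'}P_{2t}\1_{\mathcal B'}\|\le\e^{-4c_2r}.
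\]
So $G=\exp(c_2r\1_{\mathcal B'})$ satisfies $\|GP_t\|\le1+\e^{-c_2r}$. Equivalently, $P_{2t}\le(1+\e^{-c_2r})^2G^{-2}$ as operators. The logarithm is operator monotone, and hence
\[
-2t\,\EE_A(f)\le2\e^{-c_2r}\nu_A[f^2]-2c_2r\,\nu_A[f^2\1_{\mathcal B'}].
\]
This proves the inequality with $\mathcal B'$ in place of $\mathcal B$. For the remainder, the Mecke formula and $b\le1$ give
\[
\nu_A[|\eta|f^2]\le2\EE_A(f)+2\nu_A\Big[\sum_{x\in\eta}f(\eta-\delta_x)^2\Big]\le2\EE_A(f)+2r^2\nu_A[f^2].
\]
Division by $r^3$ bounds the contribution of $\{|\eta|>r^3\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
By (F1), it suffices to prove the bound for the stationary process in $\Lambda_m$, uniformly in large $m$. Write $\nu=\nu_{\Lambda_m}$, $\EE=\EE_{\Lambda_m}$ and $N=\eta(\Lambda_n)$.

Fix $\rho^-<\rho_1<\rho_2<\rho$ and put $r_j=2^jn\sqrt{\rho_2/\rho_1}$. For $T\ge r_0^2$, define $J\ge0$ by $r_J\le\sqrt T<r_{J+1}$. Let $\mathcal A=\{N\ge\rho_2n^2\}$, and let $\mathcal C_j$ be the event that a chain joins $\Lambda_n$ to the complement of $\Lambda_{r_j}$. Then
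\[
N/n^2\le\rho_2+3\cdot\1_{\mathcal A\setminus\mathcal C_J}+3\cdot\1_{\mathcal C_J}+(N/n^2-3)_+.
\]
Put $\delta=(\rho-\rho_2)/7$. If $\rb_{n,T}\ge\rho$, then one of the functions $\1_{\mathcal A\setminus\mathcal C_J}$, $\1_{\mathcal C_J}$ and $(N/n^2-3)_+$ has time average at least $\delta$. We treat them in turn.

\emph{Clusters smaller than $\sqrt T$.} Let $\eta^{\rm in}_j$ be the inner configuration in (F5) for $A=\Lambda_{r_j}$. On $\mathcal A\setminus\mathcal C_0$ we have $|\eta^{\rm in}_0|\ge\rho_1r_0^2$. On $\mathcal C_{j-1}\setminus\mathcal C_j$, the configuration $\eta^{\rm in}_j$ contains a chain of diameter at least $(r_{j-1}-n)/2\ge\eps r_j$, where $\eps=(1-\sqrt{\rho_1/\rho_2})/4$. For each $j$, apply Lemma~\ref{lem:hardy} conditionally on $\eta^{\rm out}_j$. The conditional Dirichlet form involves only the points of $\eta^{\rm in}_j$, so its mean is at most $\EE(f)$. Summing the two geometric series over $j\le J$,
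\[
\nu[f^2\1_{\mathcal A\setminus\mathcal C_J}]\le C_1r_J\,\EE(f)+\frac{C_1}n\,\nu[f^2]
\]
for some constant $C_1$. The Feynman--Kac formula now gives
\[
Q^m_\nu\Big[\exp\Big(\frac1{C_1r_J}\int_0^T\dd t\,\1_{\mathcal A\setminus\mathcal C_J}(X_t)\Big)\Big]\le\exp\Big(\frac T{nr_J}\Big).
\]
For large $n$, the first time average is thus at least $\delta$ with probability at most $\e^{-cT/r_J}\le\e^{-c\sqrt T}$.

\emph{Larger clusters.} On $\mathcal C_J$ there is a chain of diameter at least $\eps r_{J+1}$ in $\Lambda_{r_{J+1}}$. By stationarity, Markov's inequality and Lemma~\ref{lem:hardy}, the second time average is at least $\delta$ with probability at most $\nu(\mathcal C_J)/\delta\le\e^{-c\sqrt T}/\delta$.

\emph{Excess particles.} For $u=1+2^{N-3n^2}$, the bound $b\le1$ gives
\[
-\frac{\LL u}u\ge\Big(\frac N2-n^2\Big)\frac{u-1}u\ge\frac{(N-3n^2)_+}4-1.
\]
The process $u(X_t)\exp(-\int_0^t\dd s\,(\LL u/u)(X_s))$ is a positive local martingale, with $u\ge1$ and $\nu[u]\le2$. Hence the third time average is at least $\delta$ with probability at most $2\exp(T-\delta n^2T/4)$. Adding the three bounds completes the proof.
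\end{proof}

\end{document}
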